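\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\pop}{pop}
\DeclareMathOperator{\Camb}{Camb}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\DM}{DM}
\newcommand{\Silt}{\mathrm{Silt}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
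\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\pb}{\mathbf{p}}
\newcommand{\Se}{\mathbb{S}}

\title{The $m$-Tamari Posets of Finite Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We associate with a finite irreducible Coxeter group $W$, a Coxeter element $c$ and an integer $m>0$ a poset of multichains in the $c$-Cambrian lattice, ordered componentwise. It lies between the $m$-cover poset of Kallipoliti and M\"uhle and its Dedekind--MacNeille completion, and in linear type $A$ it is the $m$-Tamari lattice. In general it need not be a lattice. We prove that it is counted by the Fu{\ss}--Catalan number of $W$, and that its lower covers have the Fu{\ss}--Narayana distribution. We then construct a derived equivalence between this poset and a truncation of the lattice of $(m+1)$-term silting complexes, which models the $m$-Cambrian lattice. We deduce that its derived category is independent of $c$ and fractionally Calabi--Yau, of the dimension that Chapoton's heuristic attaches to the Fu{\ss}--Catalan product formula.
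\end{abstract}

\maketitle

\section{Introduction and Results}
\label{sec:intro}
The Tamari lattice $\cT_n$ has been generalized in two directions. Reading's \emph{Cambrian lattices} $\Camb(W,c)$ replace the symmetric group by a finite Coxeter group $W$ with a Coxeter element $c$ \cites{Re06,Re07}. The \emph{$m$-Tamari lattices} $\cT_n^{(m)}$ of Bergeron and Pr\'eville-Ratelle replace Dyck paths by $m$-Dyck paths \cite{BPR}. Kallipoliti and M\"uhle asked for a common generalization \cite{KM}. If $W$ is irreducible of rank $n$, with degrees $d_1,\ldots,d_n$ and Coxeter number $h$, then its cardinality should be the \emph{Fu{\ss}--Catalan number}
\[
\Cat^{(m)}(W)=\prod_{i=1}^{n}\frac{mh+d_i}{d_i}.
\]
To this end they introduced the \emph{$m$-cover poset} $L^{\langle m\rangle}$ of a lattice $L$, and proved that $\cT_n^{(m)}$ is the Dedekind--MacNeille completion of $\cT_n^{\langle m\rangle}$. Their construction also gives the right number for the dihedral groups, but they observed that the completion is too large for the other Cambrian lattices. The $m$-eralized Cambrian lattices of Stump, Thomas and Williams \cite{STW} have the right cardinality in all types, but they do not specialize to $\cT_n^{(m)}$.

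In the first part of this article we show that the desired object exists in every type as a poset, and that it is found between the $m$-cover poset and its completion. For $x$ in a finite lattice, let $\pop(x)$ be the join of $x$ and all its upper covers. We define the \emph{$m$-Tamari poset} of $(W,c)$ to be the set
\[
\cT^{(m)}(W,c)=\bigl\{(x_1\leq x_2\leq\cdots\leq x_m)\mid x_i\in\Camb(W,c)\text{ and }x_m\leq\pop(x_i)\text{ for all }i\bigr\}
\]
under componentwise order. Throughout, $W$ is finite and irreducible, and $m>0$. The \emph{Fu{\ss}--Narayana numbers} of $W$ are the entries $h_0=1,h_1,\ldots,h_n$ of the $h$-vector of the generalized cluster complex $\Delta^{m}(W)$ of Fomin and Reading \cite{FR}.

\begin{theorem}\label{thm:count}
The poset $\cT^{(m)}(W,c)$ has $\Cat^{(m)}(W)$ elements. The number of its elements with exactly $j$ lower covers is the Fu{\ss}--Narayana number $h_j$.
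\end{theorem}

\begin{theorem}\label{thm:special}
For $L=\Camb(W,c)$ there are order embeddings
\[
L^{\langle m\rangle}\subseteq\cT^{(m)}(W,c)\subseteq\DM\bigl(L^{\langle m\rangle}\bigr),
\]
where $\DM$ is the Dedekind--MacNeille completion. Moreover, $\cT^{(m)}(W,c)$ is isomorphic to
\begin{enumerate}[(a)]
\item the Cambrian lattice $L$ if $m=1$;
\item the $m$-Tamari lattice $\cT_n^{(m)}$ if $W=\mathfrak{S}_n$ and $c=s_1s_2\cdots s_{n-1}$;\quad and
\item the $m$-cover poset $L^{\langle m\rangle}$ if $W$ is dihedral.
\end{enumerate}
\end{theorem}

In the second part we relate the $m$-Tamari posets to the $m$-Cambrian lattices. Fix a field $\kk$, and write $D^b(P)$ for the bounded derived category of the incidence algebra of a finite poset $P$ over $\kk$. In Section~\ref{sec:silting} we attach to $(W,c)$ a lattice $\cW^{(m)}$ of $(m+1)$-term silting complexes. For simply-laced $W$ it is, up to conventions, the representation-theoretic model of the $m$-eralized Cambrian lattice in \cite{STW}. Let $B_m$ be the quotient of the incidence algebra of $\cW^{(m)}$ in which a relation $U\geq U'$ survives if and only if $U'\geq U[1]$.

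\begin{theorem}\label{thm:derived}
There is an equivalence of triangulated categories $D^b\bigl(\cT^{(m)}(W,c)\bigr)\simeq D^b(B_m)$.
\end{theorem}

\begin{theorem}\label{thm:cy}
Up to equivalence, $D^b\bigl(\cT^{(m)}(W,c)\bigr)$ does not depend on $c$. Its Serre functor $\Se$ satisfies
\[
\Se^{(m+1)h+2}\cong[mnh].
\]
\end{theorem}

The exponents in Theorem~\ref{thm:cy} are a test of our definition. Chapoton \cite{Ch} has proposed that a product formula $\prod_i(D-d_i)/d_i$ should be explained by a poset whose derived category is that of a quasi-homogeneous singularity, and therefore satisfies $\Se^D\cong\bigl[\sum_i(D-2d_i)\bigr]$. The number $\Cat^{(m)}(W)$ has this form for $D=(m+1)h+2$, and then $\sum_i(D-2d_i)=mnh$. So the $m$-Tamari posets have the predicted Calabi--Yau dimension for every $W$ and $m$. This includes the lattices $\cT_n^{(m)}$, which are among the examples in \cite{Ch}. We do not address the comparison with the singularity itself.

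Let us point out one limitation, and the relation to earlier work. The $m$-Tamari posets are not always lattices; see Example~\ref{ex:nolattice}. We thus answer the question of \cite{KM} with posets, and Theorem~\ref{thm:special} shows that their completions are exactly the lattices that were found to be too large there. An analogue of $\cT_n^{(m)}$ specific to type $B$ is given in \cite{CPS}.

The operator $\pop$ is the dual pop-stack operator, studied for Cambrian lattices in \cite{BDH}. In crystallographic types the ground set of $\cT^{(m)}(W,c)$ is, up to duality and reparametrization, the set of decreasing sequences of maximal meet intervals with which Sakai classifies $t$-structures \cite{Sa}; see also \cite{Ha} and the Garside factors of sortable elements in \cite{STW}. What is new here is the partial order on this set.

For $m=1$, independence of $c$ goes back to Ladkani \cite{La} (see also \cite{Go}). The Calabi--Yau property for $m=1$ is due to Rognerud for Tamari lattices \cite{Ro}, and to Kleinau for all Cambrian lattices \cite{Kl}. Our modules $X_U$ in Section~\ref{sec:derived} extend their idea of using a family of interval modules, indexed in \cite{Kl} by $2$-clusters. The tilting step in Proposition~\ref{prop:tilt} is modelled on higher APR tilting \cite{IO}.

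The plan of the article is the following. In Section~\ref{sec:poset} we compare the $m$-Tamari posets with the $m$-cover posets, and derive Theorem~\ref{thm:special} from Theorem~\ref{thm:count}. Section~\ref{sec:silting} describes the Cambrian lattices by silting objects, in a way that includes the noncrystallographic groups. In Section~\ref{sec:enum} we determine the cover relations and prove Theorem~\ref{thm:count}. Theorems~\ref{thm:derived} and~\ref{thm:cy} are proved in Section~\ref{sec:derived}.

\section{The $m$-Tamari Poset}
\label{sec:poset}
This section is purely order-theoretic. We first fix notation, and then prove Theorem~\ref{thm:special}.

\subsection{Partially Ordered Sets}
Let $L$ be a finite lattice with least element $\hat0$ and greatest element $\hat1$. We write $p\lessdot q$ if $q$ covers $p$. The \emph{$m$-cover poset} $L^{\langle m\rangle}$ is the subposet of $L^m$ formed by the tuples $(\hat0^{l_0},p^{l_1},q^{l_2})$ with $p\lessdot q$, where the exponents $l_i\geq0$ denote repetition. A subset of a poset is \emph{join-dense} if every element is a join of elements of the subset, and \emph{meet-dense} is defined dually. A subposet that is both join-dense and meet-dense has the same Dedekind--MacNeille completion as the whole poset \cite[Chapter~7]{DP}.

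The lattice $\Camb(W,c)$ is the sublattice of the weak order formed by the $c$-sortable elements. It is semidistributive and satisfies $\pop(\hat0)=\hat1$ \cite{Re06,Re07}. In particular, for every cover relation $x\lessdot u$ there is a greatest element $q$ with $q\wedge u=x$.

\subsection{Proof of Theorem~\ref{thm:special}}
From now on we write $L=\Camb(W,c)$ and $\cT^{(m)}=\cT^{(m)}(W,c)$.

\begin{proposition}\label{prop:dense}
The poset $L^{\langle m\rangle}$ is a join-dense and meet-dense subposet of $\cT^{(m)}$.
\end{proposition}
\begin{proof}
We have $L^{\langle m\rangle}\subseteq\cT^{(m)}$ because $\pop(\hat0)=\hat1$, and $q\leq\pop(p)$ whenever $p\lessdot q$. An element $\pb=(x_1,\ldots,x_m)$ of $\cT^{(m)}$ is the componentwise join of the tuples $(\hat0^{k-1},x_k^{m-k+1})\in L^{\langle m\rangle}$.

Now fix $k$ and an upper cover $u$ of $x_k$, and let $q$ be the greatest element with $q\wedge u=x_k$. Every element strictly above $q$ is above $u$, so $q^\star=q\vee u$ covers $q$. The other upper covers of $x_k$ lie below $q$. Hence $x_m\leq\pop(x_k)\leq q^\star$, and $\pb\leq\bigl(q^k,(q^\star)^{m-k}\bigr)\in L^{\langle m\rangle}$. Take the componentwise meet of these tuples over all $k$ and $u$. Its $k$-th entry lies above $x_k$ but above no upper cover of $x_k$. So this meet is $\pb$.
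\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:special}]
Proposition~\ref{prop:dense} gives $\DM(\cT^{(m)})\cong\DM(L^{\langle m\rangle})$, and hence the two embeddings. Part (a) is the definition. In (b) we have $L\cong\cT_n$, and $\DM(\cT_n^{\langle m\rangle})\cong\cT_n^{(m)}$ by \cite[Theorem~1.4]{KM}. By Theorem~\ref{thm:count}, whose proof is independent of this section, the second embedding is then a map between sets of the same size. In (c), every $x\neq\hat0$ has at most one upper cover. Thus an element of $\cT^{(m)}$ has at most two entries distinct from each other and from $\hat0$, and if it has two, they form a cover relation.
\end{proof}

\begin{example}\label{ex:nolattice}
In type $A_2$ the lattice $L$ is a pentagon, with long side $\hat0\lessdot a\lessdot b\lessdot\hat1$. Of its thirteen pairs $x_1\leq x_2$, only $(a,\hat1)$ is excluded from $\cT^{(2)}$.

In type $A_3$, let $c=s_2s_1s_3$ and $t=s_2s_1s_3s_2$. Then $t\leq\pop(s_2s_1)$ and $t\leq\pop(s_2s_3)$, while $\pop(s_2)=s_2s_1s_3<t$. The elements $(s_2,s_2)$ and $(\hat0,t)$ of $\cT^{(2)}$ have the common upper bounds $(s_2s_1,t)$ and $(s_2s_3,t)$. Their join would have to be $(s_2,t)$, which is not in $\cT^{(2)}$. So this poset is not a lattice.
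\end{example}

\section{Cambrian Lattices and Silting Objects}
\label{sec:silting}
In this section we set up the tools for the remaining proofs. We refer to \cite{Hap} for derived categories of Dynkin quivers, and to \cite{AI,KV} for silting objects.

\subsection{Unfolding}
We treat all types at once by the usual unfolding \cite{Lu,Mu}; compare \cite{DT}. Let $S$ be the set of simple generators of $W$, and let $m_{st}$ be the order of $st$. There are a simply-laced Dynkin diagram $\Gamma$ with Coxeter number $h$, a surjection $\varphi$ from its vertices onto $S$ whose fibers contain no edges, and weights $\omega_i>0$, such that $\sum_{\varphi(i)=s}\omega_i^2=1$ and
\begin{equation}\label{eq:unfold}
\sum_{\varphi(j)=t,\ j\sim i}\omega_j=2\cos(\pi/m_{st})\,\omega_i\qquad\text{whenever }\varphi(i)=s\neq t.
\end{equation}
If $W$ is simply laced, $\Gamma$ is its own diagram. For $B_n$, $F_4$, $H_3$, $H_4$, $I_2(h)$ one takes $A_{2n-1}$, $E_6$, $D_6$, $E_8$, $A_{h-1}$, and $\omega$ is the Perron--Frobenius vector, rescaled on each fiber. Sending $s$ to the product of the reflections in its fiber embeds $W$ in the Weyl group of $\Gamma$. This embedding preserves reduced words and the weak order. The vectors $\alpha_s=\sum_{\varphi(i)=s}\omega_i\alpha_i$ are simple roots for $W$ in their span $V$. The orthogonal projection onto $V$ is $W$-equivariant and maps $\alpha_i$ to $\omega_i\alpha_{\varphi(i)}$.

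Orient each edge of $\Gamma$ from the fiber that comes earlier in $c$ to the one that comes later. Let $\Lambda$ be the complex path algebra of this quiver, and let $\cD$ be its bounded derived category, with Auslander--Reiten translation $\tau$. An indecomposable object $X$ has \emph{degree} $j$ if $X[-j]$ is a module. It has the form $\tau^{-r}P_i$ for a unique $r\in\mathbb{Z}$ and a unique indecomposable projective $P_i$, and $\tau^{-h}X\cong X[2]$. A \emph{packet} is a set
\[
M=\{\tau^{-r}P_i\mid\varphi(i)=s\}\qquad(r\in\mathbb{Z},\ s\in S),
\]
and its \emph{class} is $[M]=\sum_i\omega_i[\tau^{-r}P_i]$. In simply-laced type a packet is just an indecomposable object. Order the packets first by $r$ and then by the reverse of the order of $S$ in $c$. A nonzero map between nonisomorphic indecomposables then goes from an earlier packet to a strictly later one.

\begin{lemma}\label{lem:packet}
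\begin{enumerate}[(a)]
\item Two indecomposables lie in the same packet if and only if they have the same degree and the projections of their classes to $V$ are positive multiples of each other. In particular, $[1]$ permutes the packets.
\item If $M,M'$ are packets with $\Hom(M,M')\neq0$, then $\Hom(M,M'[j])=0$ for $j\neq0$. Moreover $\Hom(X,M')\neq0$ for every $X\in M$, and $\Hom(M,X')\neq0$ for every $X'\in M'$.
\end{enumerate}
\end{lemma}
\begin{proof}
All arrows between two fibers have the same direction. So \eqref{eq:unfold} implies that $V$ and its orthogonal complement are stable under $\tau$, and are orthogonal on both sides for the Euler form $\langle\ ,\ \rangle$. Since $\langle P_i,v\rangle$ is the $i$-th coordinate of $v$, we find that $[M]\in V$ and that the class of $\tau^{-r}P_i\in M$ projects to $\omega_i[M]$, first for $r=0$ and then for all $r$.

The sign of the projection gives the parity of the degree, and $\tau^{-1}$ raises the degree by $0$ or $1$. By induction on $|r|$, all members of a packet have the same degree. Conversely, suppose that $M$ and $M'$ have the same degree and positively proportional classes. Then $\langle[M],[M']\rangle$ and $\langle[M'],[M]\rangle$ are positive. Hence there are nonzero maps in both directions, and $M=M'$. This proves (a).

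In (b), $M$ is not later than $M'$. For $j>0$ the space $\Hom(M,M'[j])$ is dual to $\Hom(M'[j-1],\tau M)$, which vanishes because $M'[j-1]$ is later than $\tau M$. The case $j<0$ follows by applying this to $M'[j]$. Thus for $X=\tau^{-r}P_i\in M$, the number $\langle X,[M']\rangle=\omega_i\langle[M],[M']\rangle$ is positive exactly if $\Hom(X,M')\neq0$. The same argument applies in the second variable.
\end{proof}

Consequently, a subcategory defined by the vanishing of morphisms to or from a union of packets is again a union of packets.

\subsection{The Silting Lattice}
For objects or sets of objects, write $X\geq X'$ if $\Hom(X,X'[j])=0$ for all $j>0$. An object $U$ is \emph{silting} if $U\geq U$ and $U$ generates $\cD$ as a thick subcategory. We identify it with its set of indecomposable summands. By \cite{KV}, every subcategory of $\cD$ closed under extensions, summands and $[1]$ is the aisle of a $t$-structure, and the silting objects correspond bijectively to the bounded $t$-structures. The aisle $\cA_U=\{X\mid U\geq X\}$ is generated by $U$ under these three operations. We denote by $\cC_U$ the coaisle $\{X\mid\Hom(\cA_U,X)=0\}$. For silting objects, $U\geq Z$ means $\cA_U\supseteq\cA_Z$. An indecomposable $X$ belongs to $U$ if and only if $X\geq U\geq X$.

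Let $\Silt$ be the set of silting objects that are unions of packets. By Lemma~\ref{lem:packet}, it is equivalent to ask this of the aisle, or of the coaisle. Hence $\Silt$ is a lattice, with $\cA_{U\wedge Z}=\cA_U\cap\cA_Z$ and $\cC_{U\vee Z}=\cC_U\cap\cC_Z$. Note that $X\geq U$ and $X\geq Z$ imply $X\geq U\vee Z$. We regard $U\in\Silt$ as a set of packets. The classes of the summands of $U$ are a basis of the Grothendieck group, so the classes of its packets are a basis of $V$, and $|U|=n$. We define
\[
\cW^{(m)}=\{U\in\Silt\mid\Lambda\geq U\geq\Lambda[m]\},\qquad\cW^{(m)}_\gamma=\{U\in\cW^{(m)}\mid\gamma\subseteq U\}.
\]
Thus $\cW^{(m)}$ is a finite interval of $\Silt$.

The simple objects in the heart of $U$ correspond to the summands of $U$. For a packet $M\in U$, let $E_M(U)$ be the set of simple objects corresponding to the members of $M$. For $\gamma\subseteq U$, let $\gamma^\perp$ be the subcategory of all $X$ with $\Hom(\gamma,X[j])=0$ for every $j$. We use the following form of silting reduction and gluing \cite[Theorem~2.37]{AI}, \cite[\S1.4]{BBD}. The map $Z\mapsto\cA'=\cA_Z\cap\gamma^\perp$ is a bijection from the silting objects containing $\gamma$ to the bounded aisles of $\gamma^\perp$. The simple objects in the heart of $\cA'$ are those of $Z$ at the summands outside $\gamma$. The aisle $\cA_Z$ is generated by $\gamma$ and $\cA'$, and
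\[
\cA_Z=\{X\mid\gamma\geq X\text{ and }\Hom(X,\cC')=0\},
\]
where $\cC'$ is the coaisle of $\cA'$ in $\gamma^\perp$. In particular, $Z\in\Silt$ if and only if $\cA'$ is a union of packets. The two descriptions of the aisle give the following criterion.

\begin{lemma}\label{lem:compare}
Let $U,Z\in\Silt$ and $\gamma\subseteq U$.
\begin{enumerate}[(a)]
\item $Z\geq U$ if and only if $Z\geq\gamma$ and $E_M(U)\subseteq\cA_Z$ for all $M\in U\setminus\gamma$.
\item $U\geq Z$ if and only if $\gamma\geq Z$ and $E_M(U)[-1]\subseteq\cC_Z$ for all $M\in U\setminus\gamma$.
\end{enumerate}
\end{lemma}

Call $Y$ \emph{almost complete} if $Y=U\setminus\{M\}$ for some $M\in U\in\Silt$. Then $Y^\perp$ is a union of packets whose classes lie on a line. By Lemma~\ref{lem:packet} it is semisimple, and consists of the shifts of a single packet $E$ of modules. The elements of $\Silt$ containing $Y$ therefore form a chain $\cdots>Y_{i}>Y_{i+1}>\cdots$, where $Y_i$ has the simple objects $E[i]$. If $U=Y_i$, we put $\deg_UM=i$; this is the degree of $E_M(U)$. Lemma~\ref{lem:compare} shows that
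\begin{equation}\label{eq:window}
\text{if }\gamma\subseteq U\text{ and }\Lambda\geq\gamma\geq\Lambda[m],\text{ then }U\in\cW^{(m)}\iff0\leq\deg_UM\leq m\text{ for all }M\in U\setminus\gamma.
\end{equation}

\begin{lemma}\label{lem:two}
Let $Y$ be almost complete and $Z\in\Silt$. The set $\{i\mid Z\geq Y_i\geq Z[1]\}$ is empty or consists of two consecutive integers.
\end{lemma}
\begin{proof}
We may assume that $Z\geq Y\geq Z[1]$. By Lemma~\ref{lem:compare}, the condition on $i$ then says that $E[i]\subseteq\cA_Z$ and $E[i-2]\subseteq\cC_Z$. It suffices to show that each $E[i]$ lies in $\cA_Z$ or in $\cC_Z$.

Let $X\in E[i]$, and take the triangle $A\to X\to C\to A[1]$ with $A\in\cA_Z$ and $C\in\cC_Z$. Then $\Hom(Y,C[j])\cong\Hom(Y,A[j+1])$ for all $j$. The left side vanishes for $j\leq0$, and the right side for $j\geq1$. So the triangle lies in the semisimple category $Y^\perp$, and $X$ is a summand of $A$ or of $C$.
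\end{proof}

\begin{lemma}\label{lem:split}
Let $U,Z\in\Silt$ satisfy $U\geq Z[1]$, $Z\geq U\wedge\Lambda[1]$ and $Z\vee\Lambda[1]\geq U$. Then $Z\geq U$.
\end{lemma}
\begin{proof}
Let $X\in\cA_U$, and take the triangle $A\to X\to C\to A[1]$ with $A\in\cA_Z$ and $C\in\cC_Z$. Since $A[1]\in\cA_U$, we have $C\in\cA_U$. An indecomposable summand of $C$ of positive degree would lie in $\cA_{U\wedge\Lambda[1]}\subseteq\cA_Z$. Any other indecomposable summand would lie in $\cC_{Z\vee\Lambda[1]}$, and also in $\cA_U\subseteq\cA_{Z\vee\Lambda[1]}$. Both are impossible, so $C=0$.
\end{proof}

\begin{lemma}\label{lem:interval}
If $\cW^{(m)}_\gamma$ is not empty, then it is an interval of $\cW^{(m)}$. Its least element is its only element in which all packets outside $\gamma$ have $\deg=m$. Its greatest element is the only one in which they all have $\deg=0$.
\end{lemma}
\begin{proof}
If $U\geq Z\geq U'$ with $\gamma\subseteq U\cap U'$, then $\gamma\geq Z\geq\gamma$, so $\gamma\subseteq Z$. In a minimal element of $\cW^{(m)}_\gamma$ all packets outside $\gamma$ have $\deg=m$, since otherwise we could pass from $Y_i$ to $Y_{i+1}$. An element with this property lies below all others by Lemma~\ref{lem:compare}(a). The last claim is dual.
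\end{proof}

\subsection{Faces of the Cambrian Lattice}
We first identify the case $m=1$.

\begin{proposition}
The lattices $\cW^{(1)}$ and $\Camb(W,c)$ are isomorphic.
\end{proposition}
\begin{proof}
Intersecting the aisle with the module category identifies $\cW^{(1)}$ with the lattice of torsion classes that are unions of packets. By \cite{IT}, the torsion classes of $\Lambda$ are the inversion sets of the sortable elements of the Weyl group of $\Gamma$, for the image of $c$. A $c$-sortable element of $W$ is sortable there, because its sorting word unfolds to a sorting word. Its inversion set is a union of packets, because the sign of a root can be read off from its projection.

Conversely, let $w$ be sortable with inversion set a union of packets, and let $s$ be initial in $c$. If the simple roots over $s$ are inversions of $w$, pass to $sw$ and $scs$. Otherwise none of them is an inversion, and $w$ lies in the parabolic subgroup that omits them. By the recursive description of sortability \cite{Re07}, induction on rank and length shows that $w$ is a $c$-sortable element of $W$.
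\end{proof}

We identify $L$ with $\cW^{(1)}$, so that $\hat0=\Lambda[1]$. A \emph{face} is a subset $\gamma$ of an element of $L$. We write $F_\gamma=\cW^{(1)}_\gamma$, and $\gamma^-$ for the least element of $F_\gamma$. For $U\in\cW^{(m)}$ put
\[
\sigma(U)=\{M\in U\mid\deg_UM=0\}.
\]
The packets in $\sigma(U)$ consist of modules, since they lie in $\cA_\Lambda$ and map nontrivially to modules. By Lemma~\ref{lem:interval}, an element $x\in L$ equals $\gamma^-$ if and only if $\sigma(x)\subseteq\gamma\subseteq x$. Hence the aisle of $\gamma^-$ is generated by $\gamma$ and $\Lambda[1]$, and it meets $\gamma^\perp$ in $\cA_{\Lambda[1]}\cap\gamma^\perp$. For $M\in\sigma(x)$ let $\mu_Mx=(x\setminus\{M\})_1$. Note that $E_M(x)\subseteq\cC_{\mu_Mx}$, so that $M\not\subseteq\cA_{\mu_Mx}$.

\begin{lemma}\label{lem:pop}
Let $x\in L$. The lower covers of $x$ are the elements $\mu_Mx$ for $M\in\sigma(x)$, and $[x,\pop(x)]=F_{\sigma(x)}$.
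\end{lemma}
\begin{proof}
Let $x<x'$ in $L$. Since $x'\leq x[-1]$, the nonzero category $\cA_{x'}\cap\cC_x$ lies in the heart of $x[-1]$, where it is closed under quotients. So it contains $E_M(x)[-1]$ for some $M\in x$, and then $\deg_xM=1$. With $Y=x\setminus\{M\}$, Lemma~\ref{lem:compare}(a) gives $x=Y_1<Y_0\leq x'$. Also, $F_Y=\{Y_0,Y_1\}$ is an interval for every almost complete face $Y$. Thus the cover relations of $L$ are exactly those of the form $Y_1\lessdot Y_0$.

In particular, $x$ is the least element of the interval $F_{\sigma(x)}$, and all upper covers of $x$ lie in this interval. The aisle of $\pop(x)$ contains $E_M(x)[-1]$ for all $M\notin\sigma(x)$, so it contains $\cA_\Lambda\cap\sigma(x)^\perp$. By Lemma~\ref{lem:compare}(a), $\pop(x)$ is the greatest element of $F_{\sigma(x)}$.
\end{proof}

\begin{lemma}\label{lem:fiber}
Let $U\in\cW^{(m)}$ and $x=U\vee\Lambda[1]$. If $\rho\subseteq U$ is a face, then $\rho\subseteq x$, and $x=\rho^-$ if and only if $\sigma(U)\subseteq\rho$. Moreover, $\sigma(U)=\sigma(x)$.
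\end{lemma}
\begin{proof}
If $M\in U$ and $M\geq\Lambda[1]$, then $M\geq x\geq M$, so $M\in x$. This applies to the packets of $\rho$ and of $\sigma(U)$. Hence $x\geq\rho^-$, with equality if and only if $\rho^-\geq U$. By Lemma~\ref{lem:compare}(a), this means that $E_M(U)\subseteq\cA_{\Lambda[1]}$ for all $M\in U\setminus\rho$, that is, $\sigma(U)\subseteq\rho$. Taking $\rho=\sigma(U)$ gives $\sigma(x)\subseteq\sigma(U)$. Taking $\rho=\sigma(x)$ then gives the reverse inclusion.
\end{proof}

These lemmas yield two parallel decompositions, on which our main proofs rest. For a face $\gamma$, let $\cT^{(m)}_\gamma$ be the set of elements of $\cT^{(m)}$ with all entries in $F_\gamma$. For $x\in F_\gamma$ put $\rho(\gamma,x)=\gamma\cup\sigma(x)$. This is a face with $\rho(\gamma,x)^-=x$. For $m\geq2$ we obtain
\begin{align}
\cT^{(m)}_\gamma&=\bigl\{(x,\pb)\mid x\in F_\gamma,\ \pb\in\cT^{(m-1)}_{\rho(\gamma,x)}\bigr\},\label{eq:decT}\\
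\cW^{(m)}_\gamma&=\bigsqcup_{x\in F_\gamma}\cU_{\rho(\gamma,x)},\qquad\text{where }\cU_\rho=\bigl\{U\in\cW^{(m)}_\rho\mid\sigma(U)\subseteq\rho\bigr\}.\label{eq:decW}
\end{align}
Here $\cU_{\rho(\gamma,x)}$ is the set of those $U\in\cW^{(m)}_\gamma$ with $U\vee\Lambda[1]=x$.

\subsection{Changing the Coxeter Element}
Let $M$ be a packet of simple projective modules, and let $\Lambda'$ arise from $\Lambda$ by replacing $M$ with $\tau^{-1}M$. The aisle of $\Lambda'$ is obtained from that of $\Lambda$ by deleting $M$. The algebra $\End(\Lambda')$ is the path algebra attached to the Coxeter element obtained from $c$ by moving a final letter to the front, and it defines the same packets. Any two Coxeter elements are connected by such moves. We use primes for the objects attached to $\Lambda'$.

Let $\cO_m$ be the set of packets $X$ with $\Lambda\geq X\geq\Lambda[m]$. By Serre duality it consists of the packets in $\cA_\Lambda$ that are not in $\tau^{-1}\cA_\Lambda[m]$. So it is a fundamental domain for $\tau^{-1}[m]$.

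\begin{lemma}\label{lem:rotate}
The set $\cW'^{(m)}$ arises from $\cW^{(m)}$ by replacing $M$ with $\tau^{-1}M[m]$ wherever it occurs. If $Y\cup\{M\}\in\cW^{(m)}$ with $M\notin Y$, then $Y^\perp$ consists of the shifts of $M$, and
\[
Y\cup\{M\}=Y_0,\qquad Y\cup\{\tau^{-1}M[m]\}=Y_{m+1}.
\]
\end{lemma}
\begin{proof}
The set $\cO'_m$ arises from $\cO_m$ by the same replacement. Let $Y\subseteq\cO_m\cap\cO'_m$ be almost complete. Its completions in $\cW^{(m)}$ are $Y_0,\ldots,Y_m$. By Lemma~\ref{lem:compare}, its completions in $\cW'^{(m)}$ are the same if $E\neq M$, and they are $Y_1,\ldots,Y_{m+1}$ if $E=M$. In the first case neither $M$ nor $\tau^{-1}M[m]$ completes $Y$. In the second case $Y_0$ must contain $M$, and $Y_{m+1}$ must contain $\tau^{-1}M[m]$.
\end{proof}

\begin{proposition}\label{prop:cluster}
The simplicial complex whose facets are the elements of $\cW^{(m)}$ is isomorphic to $\Delta^m(W)$.
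\end{proposition}
\begin{proof}
By Lemma~\ref{lem:rotate} we may assume that $c$ is bipartite. Call $X$ and $X'$ compatible if $X\geq X'\geq X$. The classes of $n$ pairwise compatible packets span $V$, so their orthogonal category is zero and they form an element of $\Silt$.

The set $\cO_m$ consists of $m$ shifts of each packet of modules, together with the packets of $\Lambda[m]$. By Lemma~\ref{lem:packet}(a) it is in bijection with the set of colored almost positive roots of $W$. On the indecomposable objects in $\cO_m$, our compatibility is that of the generalized cluster complex of $\Gamma$ \cite{BRT,Th,Zh}. By \cite[Theorem~3.4]{FR}, the compatibility of $\Delta^m$ is characterized by two properties. It is invariant under the rotation $R_m$, and a negative simple root is compatible with a colored root exactly if the simple root does not occur in it. The rotation of $\Gamma$ induces the rotation of $W$ on packets, so both properties pass from $\Gamma$ to $W$.
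\end{proof}

\section{Enumeration}
\label{sec:enum}
In this section we describe the cover relations of the $m$-Tamari poset, and then prove Theorem~\ref{thm:count}.

\subsection{Cover Relations}
A cover relation in $\cT^{(m)}$ need not be a cover relation in $L^m$. Nevertheless, the lower covers can be counted in $L$.

\begin{proposition}\label{prop:covers}
Let $\pb=(x_1,\ldots,x_m)\in\cT^{(m)}$ and $x_0=\hat0$. The lower covers of $\pb$ are in bijection with the pairs $(k,z)$ such that $1\leq k\leq m$ and $x_{k-1}\leq z\lessdot x_k$ in $L$.
\end{proposition}
\begin{proof}
Put $y=x_m$. By Lemma~\ref{lem:pop}, we have $\sigma(x_i)\subseteq x_k$ whenever $i\leq k$, and the pairs in question correspond to the pairs $(k,M)$ with $M\in\sigma(x_k)$ and $\mu_Mx_k\geq x_{k-1}$. For such a pair, let $\pb_{k,M}$ arise from $\pb$ by replacing $x_k$ with
\[
z_{k,M}=\bigl((x_k\cap y)\setminus\{M\}\bigr)^-.
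\]
Then $z_{k,M}\leq\mu_Mx_k$. The face $\sigma(x_{k-1})$ lies in $x_k\cap y$, and it does not contain $M$ because $M\not\subseteq\cA_{\mu_Mx_k}$. Hence $z_{k,M}\geq x_{k-1}$. Finally $\sigma(z_{k,M})\subseteq y$, so $y\leq\pop(z_{k,M})$. This shows that $\pb_{k,M}\in\cT^{(m)}$ and $\pb_{k,M}<\pb$.

These elements are pairwise incomparable. For different $k$ this is clear. For the same $k$ and $M\neq M'$, the packet $M'$ lies in the aisle of $z_{k,M}$ but not in that of $z_{k,M'}$. It remains to show that every $\pb'=(x'_1,\ldots,x'_m)<\pb$ in $\cT^{(m)}$ lies below one of them.

Since $\pb'\neq\pb$, there is a largest $k$ with $x'_k\vee x_{k-1}<x_k$. Putting $y'=x'_m$, we get $y=y'\vee x_k$. Choose $M\in\sigma(x_k)$ with $\mu_Mx_k\geq x'_k\vee x_{k-1}$, and let $N$ be the direct sum of the modules in $\sigma(x'_k)$. As $x_k\geq N\geq x_k[1]$, there is a triangle
\[
C_1\to C_0\to N\to C_1[1]
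\]
with $C_0,C_1\in\add x_k$, whose first map is radical \cite[Proposition~2.23]{AI}. A summand of $x_k$ with simple object $E'$ occurs in $C_j$ if and only if $\Hom(N,E'[j])\neq0$.

For the summands outside $\sigma(x_k)$, the object $E'[1]$ has degree $2$. Hence $C_1\in\add\sigma(x_k)\subseteq\add y$, and so $C_1\geq y'$. We also have $N\geq y'$, because $\sigma(x'_k)\subseteq y'$. Thus $C_0\geq y'$, and therefore $C_0\geq y'\vee x_k=y$. Since $y\geq x_k\geq C_0$, it follows that $C_0\in\add(x_k\cap y)$. Moreover, no member of $M$ occurs in $C_0$, because $N\in\cA_{\mu_Mx_k}$ and $E_M(x_k)\subseteq\cC_{\mu_Mx_k}$. So $C_0$ and $C_1[1]$ lie in the aisle of $z_{k,M}$, and hence so does $N$. This gives $x'_k=\sigma(x'_k)^-\leq z_{k,M}$, that is, $\pb'\leq\pb_{k,M}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:count}}
For a face $\gamma$ and $\pb\in\cT^{(m)}_\gamma$, let $a_\gamma(\pb)$ be the number of pairs $(k,z)$ as in Proposition~\ref{prop:covers}, but with $x_0=\gamma^-$. For $U\in\cW^{(m)}_\gamma$, let $b_\gamma(U)$ be the number of $M\in U\setminus\gamma$ with $\deg_UM<m$. We claim that
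\begin{equation}\label{eq:equi}
\sum_{\pb\in\cT^{(m)}_\gamma}t^{a_\gamma(\pb)}=\sum_{U\in\cW^{(m)}_\gamma}t^{b_\gamma(U)}.
\end{equation}
An element $x\in F_\gamma$ has $|\sigma(x)\setminus\gamma|$ lower covers in $F_\gamma$, which proves the case $m=1$. Let $m\geq2$, fix $x\in F_\gamma$, and put $\rho=\rho(\gamma,x)$. In \eqref{eq:decT} we have
\[
a_\gamma(x,\pb)=|\sigma(x)\setminus\gamma|+a_\rho(\pb).
\]
In \eqref{eq:decW}, shift the aisle $\cA_U\cap\rho^\perp$ by $[-1]$. By \eqref{eq:window} this is a bijection $U\mapsto\bar U$ from $\cU_\rho$ to $\cW^{(m-1)}_\rho$, and it lowers the degrees of the simple objects in $\rho^\perp$ by one. Since $\sigma(U)=\sigma(x)$, we get
\[
b_\gamma(U)=|\sigma(x)\setminus\gamma|+b_\rho(\bar U).
\]
So \eqref{eq:equi} follows by induction on $m$.

Now take $\gamma=\emptyset$. By Proposition~\ref{prop:covers}, $a_\emptyset(\pb)$ is the number of lower covers of $\pb$. By Lemma~\ref{lem:interval}, the complex of Proposition~\ref{prop:cluster} is partitioned into the Boolean intervals from $\{M\in U\mid\deg_UM<m\}$ to $U$, for $U\in\cW^{(m)}$. Hence the right side of \eqref{eq:equi} is the $h$-polynomial of $\Delta^m(W)$. This complex has $\Cat^{(m)}(W)$ facets \cite[Proposition~8.4]{FR}.\qed

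\section{Application: The Derived Category of the $m$-Tamari Poset}
\label{sec:derived}
We now define the algebras $B_m$, construct a tilting complex whose endomorphism algebra is the incidence algebra of $\cT^{(m)}$, and compute the Serre functor.

\subsection{The Truncated Incidence Algebra}
We view the incidence algebra of a poset as the $\kk$-linear category with one basis morphism $p\to p'$ for each relation $p\geq p'$. Modules are contravariant functors to finite-dimensional vector spaces. In the incidence category of $\Silt$, the morphisms $U\to U'$ with $U'\not\geq U[1]$ span an ideal.

\begin{definition}
Let $\cX$ be the quotient by this ideal, so that $\cX(U,U')=\kk$ if $U\geq U'\geq U[1]$, and $\cX(U,U')=0$ otherwise. Let $B_m$ be the full subcategory of $\cX$ on $\cW^{(m)}$. For $U\in\Silt$, let $X_U$ be the restriction of $\cX(-,U)$ to $B_m$.
\end{definition}

The algebra $B_m$ is directed, so it has finite global dimension, and $B_1$ is the incidence algebra of $L$. We have $X_U=0$ unless $U\in\cW^{(m+1)}$. For $U\in\cW^{(m)}$, the module $X_U$ is the indecomposable projective at $U$, and $X_{U[1]}\cong\cX(U,-)^*$ is the indecomposable injective at $U$.

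Let $Y$ be almost complete. Lemma~\ref{lem:two} with $Z=Y_i$ shows that there is a basis morphism $Y_i\to Y_{i+1}$. The same lemma shows that for every $Z\in\Silt$ the sequences $\cX(Z,Y_\bullet)$ and $\cX(Y_\bullet,Z)$ are exact complexes, with at most two nonzero terms. In particular, if $Y\subseteq\cO_{m+1}$, then we have an exact sequence of $B_m$-modules
\begin{equation}\label{eq:polygon}
0\to X_{Y_0}\to X_{Y_1}\to\cdots\to X_{Y_{m+1}}\to0.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:derived}}
For a face $\gamma$, let $\cD^{(m)}_\gamma$ be the triangulated subcategory of $D^b(B_m)$ generated by the $X_U$ with $U\in\cW^{(m)}_\gamma$. For $m\geq2$, let $r\colon D^b(B_m)\to D^b(B_{m-1})$ be the restriction functor.

\begin{lemma}\label{lem:restrict}
Let $U,U'\in\cW^{(m)}$, and put $x=U\vee\Lambda[1]$ and $x'=U'\vee\Lambda[1]$. If $x\not\geq x'$, then $\Hom(X_U,X_{U'}[j])=0$ for all $j$. If $x\geq x'$, then
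\[
r\colon\Hom(X_U,X_{U'}[j])\to\Hom(rX_U,rX_{U'}[j])
\]
is bijective for all $j$.
\end{lemma}
\begin{proof}
As $X_U$ is projective, $\Hom(X_U,X_{U'}[j])$ is $\cX(U,U')$ for $j=0$, and is zero otherwise. This gives the first claim.

Suppose that $x\geq x'$. Let $I$ be the set of $Z\in\cW^{(m-1)}$ with $Z\vee\Lambda[1]\geq x'$. It is an upper set that contains the supports of $rX_U$ and $rX_{U'}$. The projective modules at elements of $I$ are supported on $I$, so the extensions between $rX_U$ and $rX_{U'}$ can be computed over the full subcategory on $I$.

Put $A=U'[-1]\wedge\Lambda$. Then $A\geq U'\geq A[1]$ and $A\in I$. Let $Z\in\cW^{(m)}$ satisfy $Z\vee\Lambda[1]\geq x'$. The condition $A\geq Z$ is equivalent to $U'\geq Z[1]$. When it holds, Lemma~\ref{lem:split} shows that $Z\geq A[1]=U'\wedge\Lambda[1]$ is equivalent to $Z\geq U'$. Hence composition is a perfect pairing
\[
\cX(A,Z)\times\cX(Z,U')\to\cX(A,U')=\kk.
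\]
Letting $Z$ range over $I$, we see that $rX_{U'}$ is the injective module $\cX(A,-)^*$ over $I$. So the higher extensions vanish, and $\Hom(rX_U,rX_{U'})=\cX(A,U)^*$. The pairing for $Z=U$ says that $r$ maps $\cX(U,U')$ isomorphically onto this space.
\end{proof}

\begin{lemma}\label{lem:generate}
For every face $\rho$, the objects $rX_U$ with $U\in\cU_\rho$ generate $\cD^{(m-1)}_\rho$.
\end{lemma}
\begin{proof}
Let $\mathcal{E}$ be the triangulated subcategory generated by all $rX_U$ with $U\in\cW^{(m)}_\rho$. For such $U$ and $M\in U\setminus\rho$, put $Y=U\setminus\{M\}$. The sequence \eqref{eq:polygon} for $B_{m-1}$ has the terms $rX_{Y_0},\ldots,rX_{Y_m}$, and $Y_0,\ldots,Y_m\in\cW^{(m)}_\rho$. If $\deg_UM=m$, it expresses $rX_U$ through objects indexed by larger elements. If $\deg_UM=0$, it expresses $rX_U$ through objects indexed by smaller elements.

By induction, $\mathcal{E}$ is generated by those $rX_U$ for which no packet outside $\rho$ has $\deg=m$. By \eqref{eq:window} this means $\mathcal{E}=\cD^{(m-1)}_\rho$. In the same way, $\mathcal{E}$ is generated by those for which no packet outside $\rho$ has $\deg=0$, that is, by those with $U\in\cU_\rho$.
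\end{proof}

\begin{proposition}\label{prop:tilting}
There are objects $T_\pb\in D^b(B_m)$, for $\pb\in\cT^{(m)}$, with the following properties.
\begin{enumerate}[(i)]
\item We have $\Hom(T_\pb,T_{\pb'}[j])=0$ for $j\neq0$, and the full subcategory on the $T_\pb$ is the incidence category of $\cT^{(m)}$.
\item For every face $\gamma$, the $T_\pb$ with $\pb\in\cT^{(m)}_\gamma$ generate $\cD^{(m)}_\gamma$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $m=1$ take $T_x=X_x$. Let $m\geq2$, and suppose that the objects for $m-1$ have been constructed. For $x\in L$, let $\cP_x\subseteq D^b(B_m)$ be the triangulated subcategory generated by the $X_U$ with $U\vee\Lambda[1]=x$, that is, with $U\in\cU_{\sigma(x)}$. Lemma~\ref{lem:restrict} extends from the generators to these subcategories. There are no nonzero morphisms from $\cP_x$ to $\cP_{x'}$ if $x\not\geq x'$, and $r$ is bijective on such morphisms if $x\geq x'$. By Lemma~\ref{lem:generate}, $r$ is therefore an equivalence from $\cP_x$ onto $\cD^{(m-1)}_{\sigma(x)}$.

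Let $(x,\pb)\in\cT^{(m)}$. Then $\pb\in\cT^{(m-1)}_{\sigma(x)}$, so $T_\pb\in\cD^{(m-1)}_{\sigma(x)}$ by (ii). Choose $T_{(x,\pb)}\in\cP_x$ together with an isomorphism $rT_{(x,\pb)}\cong T_\pb$. Then
\[
\Hom\bigl(T_{(x,\pb)},T_{(x',\pb')}[j]\bigr)\cong\begin{cases}\Hom(T_\pb,T_{\pb'}[j]),&\text{if }x\geq x',\\0,&\text{otherwise},\end{cases}
\]
compatibly with composition. Since the order of $\cT^{(m)}$ is componentwise, this proves (i).

For (ii), fix $x\in F_\gamma$ and put $\rho=\rho(\gamma,x)$. The $X_U$ with $U\in\cU_\rho$ generate a subcategory of $\cP_x$, and so do the $T_{(x,\pb)}$ with $\pb\in\cT^{(m-1)}_\rho$. By Lemma~\ref{lem:generate} and induction, $r$ maps both onto $\cD^{(m-1)}_\rho$. Hence they are equal. Now (ii) follows from \eqref{eq:decT} and \eqref{eq:decW}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:derived}]
We have $\cD^{(m)}_\emptyset=D^b(B_m)$. By Proposition~\ref{prop:tilting}, $\bigoplus_\pb T_\pb$ is a tilting complex whose endomorphism algebra is the incidence algebra of $\cT^{(m)}$. The claim follows from Rickard's theorem \cite{Ri}.
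\end{proof}

\subsection{Proof of Theorem~\ref{thm:cy}}
By Theorem~\ref{thm:derived} we may work with $B_m$. Let $M$ and $\Lambda'$ be as in Lemma~\ref{lem:rotate}, and put $\Psi=\tau^{-1}[m+1]$. An equivalence of derived categories is \emph{standard} if it is given by a complex of bimodules.

\begin{proposition}\label{prop:tilt}
There is a standard equivalence $R\colon D^b(B_m)\to D^b(B'_m)$ such that, for $Z\in\cW^{(m+1)}$,
\[
RX_Z\cong\begin{cases}X'_Z,&\text{if }M\notin Z,\\X'_{Z^+}[-m],&\text{if }M\in Z,\end{cases}
\]
where $Z^+$ arises from $Z$ by replacing $M$ with $\Psi M$.
\end{proposition}
\begin{proof}
Let $U\in\cW'^{(m)}$, and let $Z\in\cW^{(m+1)}$ with $M\notin Z$. We claim that the natural map $\cX(U,Z)\to\RHom(X_U,X_Z)$ is an isomorphism. This is clear if $U\in\cW^{(m)}$. Otherwise Lemma~\ref{lem:rotate} gives $U=Y_{m+1}$ with $E=M$ and $M\in Y_0$. Then \eqref{eq:polygon} is a projective resolution of $X_U$, and $\RHom(X_U,X_Z)$ is the piece
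\[
\cX(Y_m,Z)\to\cX(Y_{m-1},Z)\to\cdots\to\cX(Y_0,Z)
\]
of the exact complex $\cX(Y_\bullet,Z)$. We have $\cX(Y_{m+2},Z)=0$, because $Y_{m+2}\not\geq\Lambda[m+1]$. So the cohomology in degree $0$ is $\cX(Y_{m+1},Z)$. Any other cohomology sits in degree $m$, and requires that $\cX(Y_0,Z)$ and $\cX(Y_{-1},Z)$ are both nonzero. In that case $Y_0\geq Z$ gives $M\geq Z$, while $Z\geq Y_{-1}[1]$ gives $M=E\subseteq\cA_Z$. This would imply $M\in Z$, so the claim holds.

It follows that $T=\bigoplus_{U\in\cW'^{(m)}}X_U$ has no self-extensions and has endomorphism algebra $B'_m$. It generates $D^b(B_m)$, since \eqref{eq:polygon} resolves each missing projective $X_{Y_0}$ by summands of $T$. Thus $R=\RHom(T,-)$ is an equivalence, and $RX_Z\cong X'_Z$ naturally for $M\notin Z$.

If $M\in Z$, then Lemma~\ref{lem:rotate} for $m+1$ gives $Z=Y_0$ and $Z^+=Y_{m+2}$. By \eqref{eq:polygon}, $RX_Z$ is the complex $X'_{Y_1}\to\cdots\to X'_{Y_{m+1}}$ in degrees $0,\ldots,m$. The corresponding exact sequence over $B'_m$ has the terms $X'_{Y_1},\ldots,X'_{Y_{m+2}}$. Hence this complex is isomorphic to $X'_{Z^+}[-m]$.
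\end{proof}

\begin{lemma}\label{lem:rigid}
A standard autoequivalence of $D^b(B_m)$ that fixes every indecomposable projective up to isomorphism is isomorphic to the identity.
\end{lemma}
\begin{proof}
Such an autoequivalence is induced by an automorphism of $B_m$ that fixes the objects. This automorphism multiplies each basis morphism $U\to U'$ by a scalar $\lambda(U,U')$. Put $U^i=U\vee\Lambda[i]$, so that $U^0=\Lambda$ and $U^m=U$. If $U\geq U'\geq U[1]$, then $U^{i+1}$ and $U'^{\,i}$ both lie between $U^i$ and $U'^{\,i+1}$, and $U'^{\,i+1}\geq U^i[1]$. So the two composites from $U^i$ to $U'^{\,i+1}$ are equal and nonzero. Hence $\kappa(U)=\prod_{i=0}^{m-1}\lambda(U^i,U^{i+1})$ satisfies $\kappa(U)\lambda(U,U')=\kappa(U')$, and the automorphism is inner.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cy}]
The independence of $c$ follows from Proposition~\ref{prop:tilt}.

Delete the packets of modules from $\cA_\Lambda$ one at a time, in their total order. Each of them is simple projective when its turn comes, and we end at the aisle of $\Lambda[1]$. Compose the corresponding functors $R$, and identify the interval from $\Lambda[m+1]$ to $\Lambda[1]$ with $\cW^{(m)}$ by the shift. We obtain a standard autoequivalence $G$ of $D^b(B_m)$. For $Z\in\cW^{(m+1)}$ it satisfies
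\begin{equation}\label{eq:G}
GX_Z\cong X_{Z_1[-1]}[-me],
\end{equation}
where $e$ is the number of packets of modules in $Z$, and $Z_1$ is obtained by applying $\Psi$ to these packets.

For $U\in\cW^{(m)}$, the element $U[1]$ contains no modules. So $G$ sends the injective $X_{U[1]}$ to the projective $X_U$. The Serre functor sends $X_U$ to $X_{U[1]}$, and Lemma~\ref{lem:rigid} yields $G\cong\Se^{-1}$.

Iterating \eqref{eq:G} gives $G^jX_Z\cong X_{Z_j[-j]}[-me_j]$. Here $Z_j$ is obtained by moving each packet of $Z$ into the fundamental domain $\cO_{m+1}[j]$ by a power of $\Psi$, and $e_j$ is the sum of the $n$ exponents. Let $D=(m+1)h+2$. Since $\Psi^hX\cong X[D]$ for every $X$, we have $Z_D=Z[D]$ and $e_D=nh$. Therefore $G^D[mnh]$ fixes every $X_Z$, and in particular the indecomposable projectives. By Lemma~\ref{lem:rigid} we conclude that $\Se^D\cong[mnh]$.
\end{proof}

\begin{remark}
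The truncation in Theorem~\ref{thm:derived} cannot be omitted. In type $A_2$, both $\cT^{(2)}$ and $\cW^{(2)}$ are lattices with twelve elements. A direct computation shows that the square of the Coxeter matrix has trace $1$ for the first and trace $-1$ for the second. So the $2$-Tamari lattice and the $2$-Cambrian lattice are not derived equivalent.
\end{remark}

\end{document}
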